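\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title[Instability in multiwave tomography]{An elementary proof of the instability of the linearized source and speed problem in multiwave tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanov and Uhlmann proved that the linearized problem of finding both the source and the sound speed in thermoacoustic and photoacoustic tomography admits no stability estimate in Sobolev norms. We give a short proof, based on a finite geometric series and the energy estimate for the wave equation.
\end{abstract}

\maketitle

\section{Introduction}
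Thermoacoustic and photoacoustic tomography image a body by heating it with a short electromagnetic pulse and recording the sound produced by its expansion. The pressure $u$ is modeled by the Cauchy problem
\begin{equation}\label{wave}
\left\{
\begin{array}{rcll}
(\partial_t^2-c^2\Delta)u&=&0&\text{in $(0,T)\times\R^n$},\\
u|_{t=0}&=&f,\\
\partial_tu|_{t=0}&=&0.
\end{array}
\right.
\end{equation}
The body is a bounded domain $\Omega\subset\R^n$ with smooth boundary. The speed $c>0$ and the source $f$ are real $C^\infty$ functions on $\R^n$, with $c=1$ and $f=0$ outside $\Omega$. For a fixed $T>0$, the data are
\[
\Lambda_1f:=u|_\Sigma,\qquad \Sigma:=[0,T]\times\partial\Omega .
\]

If $c$ is known and non-trapping and $T$ is large, the data determine $f$ stably \cite{SU09}. If $f$ is known instead, they determine $c$ under geometric and non-degeneracy conditions \cite{SU13a}. When neither is known, the available results require additional structure. We refer to \cite{KianUhlmann,KnoxMoradifam,LiuUhlmann} for uniqueness, and to \cite{KianLiu,Moradifam} for stability within special classes of pairs $(c,f)$.

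Stefanov and Uhlmann \cite{SU13b} showed that without such structure, the linearization $\delta\Lambda_1$ of the data with respect to $f$ and $c^2$ is unstable. The purpose of this note is to give a simpler proof of their result. Fix a compact set $\K\subset\Omega$ with non-empty interior, and let $C_0^\infty(\K)$ be the space of smooth functions supported in $\K$.

\begin{theorem}[{\cite[Theorem~1 and Remark~1]{SU13b}}]\label{thm}
Let $s_1,s_2\ge0$.

{\rm(a)} There is no constant $C$ such that
\begin{equation}\label{lip}
\|\delta f\|_{H^{s_1}(\Omega)}+\|\delta c^2\|_{H^{s_1}(\K)}
\le C\big\|\delta\Lambda_1\{\delta f,\delta c^2\}\big\|_{H^{s_2}(\Sigma)}
\end{equation}
for all real $\delta f,\delta c^2\in C_0^\infty(\K)$.

{\rm(b)} Let also $s_3\ge0$, $A>0$ and $0<\mu<1$. There is no constant $C$ such that
\begin{equation}\label{hol}
\|\delta f\|_{H^{s_1}(\Omega)}+\|\delta c^2\|_{H^{s_1}(\K)}
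\le C\big\|\delta\Lambda_1\{\delta f,\delta c^2\}\big\|_{H^{s_2}(\Sigma)}^{\mu}
\end{equation}
for all real $\delta f,\delta c^2\in C_0^\infty(\K)$ with
$\|\delta f\|_{H^{s_3}(\Omega)}+\|\delta c^2\|_{H^{s_3}(\K)}\le A$.
\end{theorem}

The estimates then fail on every larger class of perturbations as well. The smoothness of $(c,f)$ and the non-empty interior of $\K$ are also assumed in the argument of \cite{SU13b}.

That argument, the only earlier one we know, describes the whole operator $\delta\Lambda_1$. It uses identities between the measurement operators for the two components of the Cauchy data to iterate Duhamel's formula. The result is a representation
\[
\delta\Lambda_1\{\delta f,\delta c^2\}=\Lambda_1(\delta f+Q_Nh)+R_Nh,\qquad h=c^{-2}\delta c^2 .
\]
Here $Q_N$ is a pseudo-differential operator built from inverse powers of the Dirichlet realization of $c^2\Delta$, and $R_N$ is smoothing of high order. One then takes $\delta f=-Q_Nh$.

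We need no such representation. For $\delta c^2=e^{\ii\lambda x_1}\phi(x)$, the source term of the linearized equation oscillates in space but not in time. On such functions the wave operator acts as multiplication by $\lambda^2$, up to lower order terms, so a geometric series inverts it with an error $O(\lambda^{-N})$. This approximate solution never leaves $\supp\phi$, hence it is not seen on the boundary. It is also even in $t$, hence it has zero initial velocity. We take its initial value as $\delta f$.

The idea of compensating $\delta c^2$ by $\delta f$ is due to \cite{SU13b}, and oscillating test functions appear in Remark~1 there. The series is the standard construction of elliptic geometric optics, see \cite[Chapter~4]{Rauch}. That the wave operator applied to a function of compact spatial support is a non-radiating source is classical, see, e.g., \cite{BleisteinCohen}. Our contribution is to combine these in the linearized equation itself.

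\section{Preliminaries}
Set
\[
\Box:=c^{-2}\partial_t^2-\Delta,\qquad X:=(0,T)\times\R^n .
\]
The solution $u$ of \eqref{wave} extends to a smooth solution for all $t\in\R$. By uniqueness, it is even in $t$.

Differentiating \eqref{wave}, with squared speed $c^2+\eps\,\delta c^2$ and source $f+\eps\,\delta f$, at $\eps=0$ gives $\delta\Lambda_1\{\delta f,\delta c^2\}=v|_\Sigma$, where
\begin{equation}\label{lin}
\left\{
\begin{array}{rcll}
\Box v&=&c^{-2}\,\delta c^2\,\Delta u&\text{in $X$},\\
v|_{t=0}&=&\delta f,\\
\partial_tv|_{t=0}&=&0.
\end{array}
\right.
\end{equation}
We use \eqref{lin} to define $\delta\Lambda_1$ on complex perturbations too. Since $c$ and $u$ are real, $\delta\Lambda_1$ commutes with taking real parts.

The only estimate we quote is the usual energy estimate of higher order, followed by the trace theorem. Let $F$ be smooth on $\bar X$ and supported in $[0,T]\times\K$, and let $r$ solve $\Box r=F$ with $r=\partial_tr=0$ at $t=0$. Then for every integer $m\ge0$,
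\begin{equation}\label{energy}
\big\|r|_\Sigma\big\|_{H^m(\Sigma)}\le C\|r\|_{H^{m+1}(X)}\le C'\|F\|_{H^m(X)},
\end{equation}
with constants independent of $F$. For the second inequality, see \cite[\S7.2.3, Theorem~6]{Evans}. It is applied in a ball so large that $r$ and $F$ vanish near its boundary for $0\le t\le T$; the compatibility conditions then hold trivially.

\section{Analysis of the linearized operator $\delta\Lambda_1$}
Fix a real $\phi\in C_0^\infty(\K)$, $\phi\not\equiv0$. Below, $\lambda\ge1$, and all constants are independent of $\lambda$.

\begin{proposition}\label{prop}
Let $N\ge1$ be an integer, and let $\delta c^2_\lambda:=e^{\ii\lambda x_1}\phi$. There are $\delta f_\lambda\in C_0^\infty(\K)$ such that, for every integer $m\ge0$,
\[
\big\|\delta\Lambda_1\{\delta f_\lambda,\delta c^2_\lambda\}\big\|_{H^m(\Sigma)}\le C\lambda^{m-N},
\qquad
\|\delta f_\lambda\|_{H^m(\R^n)}\le C\lambda^{m-2}.
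\]
\end{proposition}

\begin{proof}
The source term in \eqref{lin} is $e^{\ii\lambda x_1}a$, where $a:=c^{-2}\phi\,\Delta u$. The function $a$ is smooth, even in $t$, and supported in $\R\times\K$. For any smooth $b(t,x)$, the product rule gives
\[
\Box\big(e^{\ii\lambda x_1}b\big)=\lambda^2e^{\ii\lambda x_1}(1-M)b,
\qquad M:=2\ii\lambda^{-1}\partial_{x_1}-\lambda^{-2}\Box .
\]
The differential operator $M$ preserves evenness in $t$ and does not enlarge supports. Moreover, $M^ja$ and each of its derivatives are $O(\lambda^{-j})$ on $\bar X$. Set
\begin{equation}\label{w}
w:=\lambda^{-2}e^{\ii\lambda x_1}\big(a+Ma+\dots+M^{N-1}a\big),
\qquad \delta f_\lambda:=w|_{t=0}.
\end{equation}
Then $w$ is even in $t$ and supported in $\R\times\K$, and the sum telescopes:
\[
\Box w=e^{\ii\lambda x_1}\big(a-M^Na\big).
\]

Let $v$ solve \eqref{lin} with the perturbations $\delta f_\lambda$, $\delta c_\lambda^2$, and put $r:=v-w$. Since $w$ is even, $\partial_tw=0$ at $t=0$. Thus
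\[
\Box r=e^{\ii\lambda x_1}M^Na,\qquad r|_{t=0}=\partial_tr|_{t=0}=0 .
\]
Since $w$ vanishes on $\Sigma$, we have $v|_\Sigma=r|_\Sigma$. Each derivative of the exponential costs one factor $\lambda$, so \eqref{energy} gives
\[
\big\|v|_\Sigma\big\|_{H^m(\Sigma)}\le C\big\|e^{\ii\lambda x_1}M^Na\big\|_{H^m(X)}\le C\lambda^{m-N}.
\]
The bound on $\delta f_\lambda$ is read off from \eqref{w} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix an integer $m\ge s_2$, and take the real parts of the perturbations in Proposition~\ref{prop}. They satisfy the same upper bounds. By the Riemann--Lebesgue lemma,
\[
\|\operatorname{Re}\delta c^2_\lambda\|_{L^2}^2=\int\phi^2\cos^2(\lambda x_1)\,\mathrm{d}x\longrightarrow\frac12\int\phi^2\,\mathrm{d}x>0
\qquad\text{as $\lambda\to\infty$}.
\]
The left side of \eqref{lip} therefore stays away from zero, while the right side is $O(\lambda^{m-N})$. Taking $N=m+1$ proves (a).

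For (b), fix an integer $k\ge s_3+1$ and multiply both perturbations by $\lambda^{-k}$. Their $H^{k-1}$ norms are then $O(\lambda^{-1})$, so the a priori bound holds for large $\lambda$. The left side of \eqref{hol} is at least $\lambda^{-k}/C$, and the right side is $O(\lambda^{\mu(m-N)})$. This is impossible when $N>m+k/\mu$.
\end{proof}

\begin{remark}
The proof shows that \eqref{lip} and \eqref{hol} fail even with $\|\delta c^2\|_{L^2}$ alone on the left. If $\Delta f\ne0$ at some interior point of $\K$, they also fail with $\|\delta f\|_{L^2}$ alone on the left. Indeed, choose $\phi$ with $\phi\,\Delta f\not\equiv0$. By \eqref{w},
\[
\operatorname{Re}\delta f_\lambda=\lambda^{-2}c^{-2}\phi\,\Delta f\,\cos(\lambda x_1)+O(\lambda^{-3}).
\]
The lower bounds above lose only a factor $\lambda^{-2}$, which a larger $N$ absorbs.
\end{remark}

\end{document}
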